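\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\RR}{\mathbb R}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\m}{\mathbf m}
\newcommand{\f}{\mathbf f}
\newcommand{\g}{\mathbf g}
\newcommand{\uu}{\mathbf u}
\newcommand{\ww}{\mathbf w}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Higher Order Rigidity and Independent Bars}
\author{Claude}
\date{Autonomous unpublished manuscript}
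\maketitle

\begin{abstract}
Gortler, Holmes-Cerfon and Theran assign to each rigid bar-and-joint framework a rigidity order, which measures how slowly an elastic energy can grow under deformation. Their main results compute this order from ordinary higher order flexes in three cases: first-order rigidity, second-order rigidity, and a one-dimensional space of first-order flexes. Their proofs go through higher order derivative tests at a degenerate critical point. We obtain all three cases from one short argument based on the inverse function theorem. The argument proves more: if a framework has non-trivial first-order flexes, all of which extend to order $k-1$ and none of which extends to order $k$, then its rigidity order is $k$.
\end{abstract}

\section{Introduction}

A bar-and-joint framework $(G,\p)$ places the vertices of a graph $G$ at points $\p_1,\dots,\p_n$ of $\RR^d$ and treats each edge as a bar of fixed length. The first thing to ask about such a structure is whether it is \defn{rigid}, meaning that all nearby placements with the same bar lengths are congruent to $\p$.

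The classical way to answer is to try to build a motion as a power series, one term at a time. If the attempt fails at first order, the framework is rigid. Connelly~\cite{Con} showed that the same holds if it fails at second order. Alexandrov~\cite{Alex} showed that failure at any order suffices when the space $K$ of non-trivial first-order flexes is a line. In general, though, failure at third order proves nothing. Connelly and Servatius~\cite{CS} found a flexible framework, a cusp mechanism, that has no third-order flex with non-zero initial velocity.

Gortler, Holmes-Cerfon and Theran~\cite{GHT} made this picture quantitative. They give a rigid framework the \defn{rigidity order} $\nu$ if the least energy needed to move it a distance $r$ is comparable to $r^{2\nu}$, and they show that $\nu$ is the same for all energies in a natural class. Their main results say that, in each of the three good cases above, $\nu$ is the order at which the power series fails.

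Their proofs study the energy itself, whose minimum at $\p$ is degenerate when $K\ne\{0\}$. They compare derivatives of the energy and of the edge lengths using Fa\`a di Bruno's formula, and they put flexes into a normal form. They then build families of test trajectories, show that these cover a neighborhood of $\p$, and apply a 4th or $2k$th derivative test.

The aim of this paper is to prove the same results without those steps. We use two observations.

The first, Lemma~\ref{lem:energy}, is that the energy is within constant factors of $|\f|^2$, where $\f$ lists the changes in the squared edge lengths. So we may study $\f$ instead.

The second, Lemma~\ref{lem:reduce}, is that the lengths of a maximal independent set of bars can be used as coordinates. Holding these bars fixed leaves a smooth mechanism parameterized by $K$, and it is enough to estimate $\f$ there. This is the classical Lyapunov--Schmidt reduction. In all three cases, the lowest-degree Taylor term of $\f$ on the mechanism vanishes only at the origin, and its degree is the rigidity order.

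The outcome is a single test, Theorem~\ref{thm:test}, that contains the three tests of~\cite{GHT} and places no restriction on $\dim(K)$. Its proof, in Section~\ref{sec:proof}, takes less than a page. So that nothing is assumed from~\cite{GHT}, we also prove their general formula for the rigidity order (Theorem~\ref{thm:order}) and the facts about pinning that we need (Appendix~\ref{sec:pin}). The general formula uses two textbook facts of real algebraic geometry; Theorem~\ref{thm:test} does not depend on it. The 4th derivative test of~\cite{GHT} applies to general functions and has its own interest; we neither use nor reprove it.

\section{Rigidity - Definitions and notation}

We work in the setting of~\cite{GHT}. For non-negative functions of a vector, or of a parameter $t\ge0$, we write $a\lesssim b$ if $a\le Cb$ near $0$ for some constant $C>0$. We write $a\asymp b$ if $a\lesssim b$ and $b\lesssim a$.

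\begin{definition}
A \defn{framework} $(G,\p)$ is a graph on $n\ge2$ vertices together with a \defn{configuration} $\p\in(\RR^d)^n$ in which every edge $vw$ has positive length $d_{vw}:=|\p_v-\p_w|$. For any configuration $\q$, put
\[
\m(\q):=\big(|\q_v-\q_w|^2\big)_{vw\in G}.
\]
The framework is \defn{rigid} if each $\q$ close enough to $\p$ with $\m(\q)=\m(\p)$ is congruent to $\p$. If not, it is \defn{flexible}.
\end{definition}

Congruences are removed by pinning.

\begin{definition}
Let $W_i\subseteq\RR^d$ be the span of the first $\min(i,d)$ coordinate vectors. A configuration $\q$ is \defn{pinned} if $\q_i\in W_{i-1}$ for all $i$. The pinned configurations form a non-zero vector space $V$. A configuration is \defn{lead-spanning} if its first $\ell+1$ points are affinely independent, where $\ell$ is the dimension of its affine span.
\end{definition}

Relabeling and a congruence make $\p$ pinned and lead-spanning. As in~\cite{GHT}, we assume that this has been done and consider only configurations in $V$. Our main object is the map
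\[
\f(\x):=\m(\p+\x)-\m(\p),\qquad \x\in V.
\]
The framework is rigid exactly when $0$ is an isolated zero of $\f$ (Proposition~\ref{prop:pin}). The derivative $L:=D\f(0)$ is twice the pinned rigidity matrix, and we set $K:=\ker L$.

\subsection{Flexes}

\begin{definition}
A \defn{trajectory} is a non-constant analytic curve $\p+\x(t)$ in $V$, for $t\in[0,\varepsilon]$, with $\x(0)=0$. Its \defn{velocity} is $\x'(0)$. It is \defn{$j$-active} if the Taylor series of $\x(t)$ starts in degree $j$, that is, if $|\x(t)|\asymp t^j$. A \defn{$(j,k)$-flex} is a $j$-active trajectory with
\[
\f(\x(t))=O(t^{k+1}).
\]
\end{definition}

For convenience we allow $k=0$, so that any trajectory with non-zero velocity is a $(1,0)$-flex. Such a trajectory is a $(1,1)$-flex exactly when its velocity lies in $K$.

\section{Energy and edge lengths}\label{sec:energy}

\begin{definition}
A \defn{stiff-bar energy} for $(G,\p)$ is a function
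\[
E(\q)=\sum_{vw\in G}E_{vw}(|\q_v-\q_w|),
\]
where each $E_{vw}$ is analytic at $d_{vw}$, with $E_{vw}'(d_{vw})=0$ and $E_{vw}''(d_{vw})>0$.
\end{definition}

\begin{lemma}\label{lem:energy}
Every stiff-bar energy satisfies $E(\p+\x)-E(\p)\asymp|\f(\x)|^2$.
\end{lemma}

\begin{proof}
For $l$ near $d_{vw}$, Taylor's theorem and $d_{vw}>0$ give
\[
E_{vw}(l)-E_{vw}(d_{vw})\asymp(l-d_{vw})^2\asymp(l^2-d_{vw}^2)^2.
\]
Sum over the edges.
\end{proof}

\subsection{Orders of growth}

\begin{definition}
A number $s>0$ is a \defn{tight growth order} of $E$ if $E(\p+\x)-E(\p)\gtrsim|\x|^s$ on $V$, and $E(\p+\x(t))-E(\p)\lesssim|\x(t)|^s$ along some trajectory.
\end{definition}

In~\cite{GHT} these two conditions are called growing always-$s$-quickly and sometimes-$s$-slowly. The matching conditions on $\f$ are
\begin{align*}
(\mathrm Q_\nu)\qquad & |\f(\x)|\gtrsim|\x|^\nu \quad\text{on }V,\\
(\mathrm S_\nu)\qquad & |\f(\x(t))|\lesssim|\x(t)|^\nu \quad\text{along some trajectory}.
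\end{align*}

\begin{lemma}\label{lem:growth}
Let $\mu,\nu>0$.
\begin{itemize}
\item[\rm(a)] If there is a $(j,k)$-flex, then $(\mathrm S_{(k+1)/j})$ holds.
\item[\rm(b)] If $(\mathrm S_\mu)$ and $(\mathrm Q_\nu)$ hold, then $\mu\le\nu$.
\item[\rm(c)] If $(\mathrm S_\nu)$ and $(\mathrm Q_\nu)$ hold, then $(G,\p)$ is rigid and $2\nu$ is the unique tight growth order of every stiff-bar energy.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Along the flex, $|\f(\x(t))|\lesssim t^{k+1}\asymp|\x(t)|^{(k+1)/j}$.

(b) Along some trajectory $|\x(t)|^\nu\lesssim|\x(t)|^\mu$, and $|\x(t)|$ tends to $0$ through positive values.

(c) By $(\mathrm Q_\nu)$, the origin is an isolated zero of $\f$. By Lemma~\ref{lem:energy}, $2\mu$ is a tight growth order exactly when $(\mathrm S_\mu)$ and $(\mathrm Q_\mu)$ hold. By (b), this happens only for $\mu=\nu$.
\end{proof}

\section{The rigidity order}

The next result shows that every rigid framework has an order.

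\begin{theorem}[{\cite[Theorem 4.1]{GHT}}]\label{thm:order}
If $(G,\p)$ is rigid, then the maximum
\begin{equation}\label{eq:max}
\nu=\max\left\{\frac{k+1}{j}:\ j,k\ge1\text{ and there is a $(j,k)$-flex}\right\}
\end{equation}
exists, and $2\nu$ is the tight growth order of every stiff-bar energy.
\end{theorem}

Since $\f$ is a polynomial map, two standard facts suffice. The \emph{Tarski--Seidenberg theorem} says that a set defined from polynomial inequalities by Boolean operations and quantifiers over the reals is semialgebraic \cite[Proposition 2.2.4]{BCR}. The \emph{curve selection lemma} says that if $0$ is in the closure of a semialgebraic set $M$, then there is a curve $\z(t)$, analytic at $0$, with $\z(0)=0$ and $\z(t)\in M$ for small $t>0$ \cite[Proposition 8.1.13]{BCR}.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The set
\[
M:=\{\z\in V\setminus\{0\}:\ |\f(\z)|\le|\f(\x)|\text{ for all $\x\in V$ with }|\x|=|\z|\}
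\]
is semialgebraic and meets every sphere about $0$. Select a curve $\z(t)$ in $M$ as above. By rigidity, $\f(\z(t))\ne0$ for small $t>0$. So $|\z(t)|\asymp t^j$ and $|\f(\z(t))|\asymp t^{k+1}$ for some integers $j\ge1$ and $k\ge0$. Replacing $t$ by $t^2$ if necessary, we have $k\ge1$. Put $\nu:=(k+1)/j$.

By the intermediate value theorem, each small $\x\neq0$ has $|\x|=|\z(t)|$ for some small $t>0$. Then
\[
|\f(\x)|\ge|\f(\z(t))|\asymp|\z(t)|^\nu=|\x|^\nu .
\]
So $(\mathrm Q_\nu)$ holds, while $\p+\z(t)$ is a $(j,k)$-flex. Parts (a) and (b) of Lemma~\ref{lem:growth} now give \eqref{eq:max}, and parts (a) and (c) give the tight growth order.
\end{proof}

\begin{definition}[\cite{GHT}]
The \defn{rigidity order} of a rigid framework is half the tight growth order of its stiff-bar energies.
\end{definition}

To show that a given framework is rigid with order $\nu$, it is enough by Lemma~\ref{lem:growth}(c) to check $(\mathrm S_\nu)$ and $(\mathrm Q_\nu)$. Theorem~\ref{thm:order} is not needed for this.

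\subsection{Related work}

Tachi~\cite{Tachi} proposed measuring the order of rigidity by comparing the elongation of the bars with the displacement, which is the viewpoint of $(\mathrm S_\nu)$ and $(\mathrm Q_\nu)$. The relation between his definition and the rigidity order is noted in~\cite{GHT}.

Lemma~\ref{lem:energy} implies that, along any trajectory, $E-E(\p)$ vanishes to exactly twice the order that $\f$ does. This fact is due to Salerno~\cite{Sal} for harmonic springs and to~\cite{GHT} for all stiff-bar energies.

The number $\nu$ is the \L ojasiewicz exponent of $\f$. The rationality of such exponents is classical~\cite{BR}, and following a curve of minimizers is a standard way to prove it. In~\cite{GHT}, the existence of $\nu$ is taken from a theorem on local minima of analytic functions (see~\cite{BGZ}).

\section{Main results}\label{sec:main}

The following are Theorems 5.1--5.3 of~\cite{GHT}.

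\begin{theorem}\label{thm:one}
A framework without a $(1,1)$-flex is rigid, with rigidity order $1$. A rigid framework with a $(1,1)$-flex has rigidity order at least $2$.
\end{theorem}

\begin{theorem}\label{thm:two}
A framework with a $(1,1)$-flex and without a $(1,2)$-flex is rigid, with rigidity order $2$. A rigid framework with a $(1,2)$-flex has rigidity order at least $3$.
\end{theorem}

\begin{theorem}\label{thm:line}
Assume $\dim(K)=1$. A framework with a $(1,k-1)$-flex and without a $(1,k)$-flex is rigid, with rigidity order $k$. A rigid framework with a $(1,k)$-flex has rigidity order at least $k+1$.
\end{theorem}

What the three situations share is that all first-order flexes are obstructed at the same order. We will show that this is enough.

\begin{theorem}\label{thm:test}
Let $k\ge1$, and let $(G,\p)$ have a $(1,k-1)$-flex and no $(1,k)$-flex. Suppose that
\begin{equation}\label{eq:star}
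\text{every non-zero $\uu\in K$ is the velocity of a $(1,k-1)$-flex.}\tag{$*$}
\end{equation}
Then $(G,\p)$ is rigid, with rigidity order $k$.
\end{theorem}

\begin{remark}
Condition \eqref{eq:star} cannot be dropped. The cusp mechanism of~\cite{CS} has no $(1,3)$-flex. It is flexible, and so it has a $(1,2)$-flex by Theorems~\ref{thm:one} and~\ref{thm:two}.
\end{remark}

\section{Rigidity certificates from independent bars}\label{sec:proof}

The difficulty in proving $(\mathrm Q_k)$ is that $|\f|$ is smallest along a curved valley, which straight lines through the origin miss. We first choose coordinates that flatten the valley.

\subsection{Edge lengths as coordinates}

Choose a set $B$ of edges whose rows form a basis of the row space of $L$. Let $\f_B$ and $L_B$ consist of the components of $\f$ and $L$ indexed by $B$, so that $\ker L_B=K$. Let $\pi:V\to K$ be the orthogonal projection. Consider the map
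\[
V\to K\times\RR^B,\qquad \x\mapsto(\pi\x,\f_B(\x)).
\]
The two spaces have the same dimension. The derivative at $0$ is $\x\mapsto(\pi\x,L_B\x)$, which is injective because $L_B\x=0$ implies $\pi\x=\x$. By the inverse function theorem, the map has an analytic inverse $\Phi$ near $0$. For small $\y\in K$, define
\[
\gamma(\y):=\Phi(\y,0),\qquad \g(\y):=\f(\gamma(\y)).
\]
These maps are analytic and vanish at $0$, and $\pi\gamma(\y)=\y$. In mechanical terms, $\gamma$ parameterizes the motions allowed by the bars in $B$, and $\g$ records how these motions stretch the other bars.

\begin{lemma}\label{lem:reduce}
We have $|\g(\pi\x)|\lesssim|\f(\x)|$. If $|\g(\y)|\gtrsim|\y|^k$ on $K$ for some $k\ge1$, then $(\mathrm Q_k)$ holds.
\end{lemma}

\begin{proof}
Write $\y=\pi\x$, so that $\x=\Phi(\y,\f_B(\x))$. Since $\Phi$ is Lipschitz near $0$,
\[
|\x-\gamma(\y)|\lesssim|\f_B(\x)|\le|\f(\x)|.
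\]
Since $\f$ is Lipschitz near $0$, it follows that
\[
|\g(\y)|\lesssim|\f(\x)|+|\x-\gamma(\y)|\lesssim|\f(\x)|.
\]
If also $|\g(\y)|\gtrsim|\y|^k$, then $|\gamma(\y)|\lesssim|\y|\lesssim|\f(\x)|^{1/k}$. Hence
\[
|\x|\le|\x-\gamma(\y)|+|\gamma(\y)|\lesssim|\f(\x)|+|\f(\x)|^{1/k}\lesssim|\f(\x)|^{1/k}.\qedhere
\]
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Write the Taylor series of $\g$ as $\g_1+\g_2+\cdots$, with $\g_i$ homogeneous of degree $i$.

First, $\g_i=0$ for all $i<k$. If not, take the least $i$ with $\g_i\ne0$, and a vector $\uu\in K$ with $\g_i(\uu)\ne0$. By \eqref{eq:star}, some $(1,k-1)$-flex $\p+\x(t)$ has velocity $\uu$. Then $\pi\x(t)=t\uu+O(t^2)$, so $\g(\pi\x(t))=t^i\g_i(\uu)+O(t^{i+1})$. Lemma~\ref{lem:reduce} gives
\[
t^i\lesssim|\g(\pi\x(t))|\lesssim|\f(\x(t))|\lesssim t^k,
\]
which is false for $i<k$.

Second, $\g_k(\uu)\ne0$ for all non-zero $\uu\in K$. If not, then $\f(\gamma(t\uu))=\g(t\uu)=O(t^{k+1})$. The velocity of $\p+\gamma(t\uu)$ is non-zero, since it projects to $\uu$. So this trajectory is a $(1,k)$-flex, contrary to assumption.

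Thus $|\g_k|$ is bounded below by a positive constant on the unit sphere of $K$, and $\g(\y)=\g_k(\y)+O(|\y|^{k+1})$. It follows that $|\g(\y)|\gtrsim|\y|^k$ (trivially so if $K=\{0\}$). Lemma~\ref{lem:reduce} gives $(\mathrm Q_k)$, and a $(1,k-1)$-flex gives $(\mathrm S_k)$. Lemma~\ref{lem:growth}(c) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:one}, \ref{thm:two} and~\ref{thm:line}]
The last sentence of each theorem is the case $j=1$ of \eqref{eq:max}. For the rest, we only have to check \eqref{eq:star}.

In Theorem~\ref{thm:one}, $k=1$ and $K=\{0\}$, so there is nothing to check.

In Theorem~\ref{thm:two}, $k=2$, and $\p+t\uu$ is a $(1,1)$-flex for each non-zero $\uu\in K$.

In Theorem~\ref{thm:line}, $k\ge2$ because $K\neq\{0\}$. So the velocity of the given $(1,k-1)$-flex $\p+\x(t)$ lies in $K$ and spans it. The Taylor series of $\x(t)$ converges on both sides of $0$, and the $(1,k-1)$-flexes $\p+\x(\alpha t)$, for real $\alpha\ne0$, supply all the required velocities.
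\end{proof}

\begin{remark}\label{rem:two}
For Theorem~\ref{thm:two} alone, even the inverse function theorem can be avoided. We have $\f(\x)=L\x+\m(\x)$. If $(\mathrm Q_2)$ fails, there are positive numbers $t_i\to0$ and unit vectors $\uu_i\to\uu$ with
\[
\f(t_i\uu_i)/t_i^2=L(\uu_i/t_i)+\m(\uu_i)\to0.
\]
Multiplying by $t_i$ shows that $L\uu=0$. The image of $L$ is closed, so $L\ww=-\m(\uu)$ for some $\ww\in V$. Then $\p+t\uu+t^2\ww$ is a $(1,2)$-flex.
\end{remark}

\subsection{Related work}

Passing from $\f$ to $\g$ is the Lyapunov--Schmidt reduction of bifurcation theory \cite[Chapter I]{GS}, and we claim no novelty for it. Related series expansions of the energy, in the tradition of Koiter's stability theory, underlie the algorithms of Salerno~\cite{Sal} and of Garcea, Formica and Casciaro~\cite{GFC}. Cushing's changes of variables~\cite{Cush}, which inform the tests of~\cite{GHT}, serve a similar purpose. Implicit function arguments have been part of rigidity theory at least since Asimow and Roth~\cite{AR}. Our contribution is to show that this reduction, applied to the edge lengths, gives all the tests of~\cite{GHT} at once. We have not seen Theorem~\ref{thm:test} stated elsewhere.

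The shortest earlier route that we know to Theorem~\ref{thm:two} starts from \eqref{eq:max} and extracts a $(1,2)$-flex from the coefficients of $t^j$ and $t^{2j}$ in a $(j,2j)$-flex. This calculation appears in~\cite{Con}, in \cite[Theorem 3]{Alex} and in~\cite{Tachi}, and He and Robertz~\cite{HR} point out its use with \eqref{eq:max}. That route needs Theorem~\ref{thm:order} to pass from curves to a neighborhood, and Tachi observes that the calculation does not extend to third order. Power~\cite{Pow} gives an argument using stresses for Connelly's theorem, without the growth order. Limiting arguments like that of Remark~\ref{rem:two} are standard in optimization; compare the error bounds for $2$-regular maps in~\cite{IS}.

For $\dim(K)=1$, Alexandrov \cite[Theorem 6]{Alex} normalizes a hypothetical analytic motion by an infinite sequence of reparameterizations. This proves rigidity but gives no growth order. Outside rigidity theory, Hao, Jiang, Li and Zhi~\cite{HJLZ} prove explicit bounds of the type $(\mathrm Q_k)$ for square polynomial systems, at a zero of multiplicity $k$ where the Jacobian has corank one.

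\section{Examples}

The map $\g$ can sometimes be found by hand.

\begin{example}\label{ex:leo}
The Leonardo-3 framework of~\cite{GHT} has vertices $1,\dots,7$ at
\[
(0,0),\ (1,-2),\ (2,0),\ (1,0),\ (1,-1),\ (2,-1),\ (3,-1).
\]
(A rotation would pin it; we keep these axes for the calculation.) Its bars are those of the triangles $123$ and $237$, which pinning holds still, together with $14$, $34$, $45$, $25$, $56$ and $67$. The space $K$ consists of the vertical displacements $y$ of vertex $6$, and we can take $B$ to be all the bars except $34$. Along $\gamma$, the bars $67$, $25$ and $14$ put vertices $6$, $5$ and $4$ at
\[
\big(3-\sqrt{1-y^2},\,y-1\big),\qquad \big(1+a,\,\sqrt{1-a^2}-2\big),\qquad \big(\sqrt{1-b^2},\,-b\big),
\]
with $a$ and $b$ small. Bar $56$ forces $a=y^2+O(y^4)$, and bar $45$ forces $b=a^2+O(a^4)$. The one non-zero component of $\g$, that of bar $34$, is
\[
4-4\sqrt{1-b^2}=2y^8+O(y^{10}).
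\]
So $\gamma$ gives a $(1,7)$-flex and Lemma~\ref{lem:reduce} gives $(\mathrm Q_8)$. The rigidity order is $8$, as reported in~\cite{GHT}.
\end{example}

\begin{example}
Attach a second copy of vertices $4,5,6$, with their six bars, to the same two triangles. Now $\dim(K)=2$. Running the two copies of $\gamma$ at independent speeds verifies \eqref{eq:star} for $k=8$. A $(1,8)$-flex would restrict to a $(1,8)$-flex of one of the copies, which Example~\ref{ex:leo} rules out. So Theorem~\ref{thm:test} gives rigidity order $8$, in a case that Theorems~\ref{thm:one}--\ref{thm:line} do not decide.
\end{example}

\section{Extensions to analytic constraints}

Section 9 of~\cite{GHT} allows $V=\RR^N$ and any finite list $\m=(m_\alpha)$ of functions analytic at $\p$. The energies are then $\sum_\alpha E_\alpha(m_\alpha(\q))$, where each $E_\alpha$ is analytic at $m_\alpha(\p)$, with zero first derivative and positive second derivative there.

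Lemma~\ref{lem:energy} again follows from Taylor's theorem. Lemmas~\ref{lem:growth} and~\ref{lem:reduce}, Theorem~\ref{thm:test} and the checks of \eqref{eq:star} use only that $\f$ is analytic, so they need no change.

In the proof of Theorem~\ref{thm:order}, restrict $M$ to a small ball of radius $r$. It is then the complement, in the punctured ball, of a projection of the bounded semianalytic set
\[
\{(\z,\x):\ |\x|^2=|\z|^2<r^2,\ |\f(\x)|^2<|\f(\z)|^2\}.
\]
Such a projection is subanalytic by definition, and differences of subanalytic sets are subanalytic by Gabrielov's theorem~\cite{BM}. The curve selection lemma holds, as stated above, for subanalytic sets~\cite{Hir}. The rest of the proof is the same.

In this setting, \cite{GHT} defines rigidity by the absence of a non-constant continuous motion. Curve selection in $\f^{-1}(0)\setminus\{0\}$ shows that this is again equivalent to $0$ being an isolated zero of $\f$. So Theorem~\ref{thm:order} and all the theorems of Section~\ref{sec:main} hold for analytic constraints.

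\appendix

\section{Pinning}\label{sec:pin}

The following fact is folklore; another proof is in \cite[Appendix A]{GHT}.

\begin{proposition}\label{prop:pin}
Let $\p$ be pinned and lead-spanning. Then $(G,\p)$ is rigid if and only if $0$ is an isolated zero of $\f$ on $V$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the finite group of sign changes of the coordinates of $\RR^d$. It maps $V$ to itself. We claim that each pinned configuration congruent to $\p$ lies in $\Sigma\p$. Write such a configuration as $T\p$, with $T$ an isometry. Since $T$ fixes $\p_1=0$, it is orthogonal. Let $\ell$ be the dimension of the affine span of $\p$. For $i\le\ell$, the points $\p_2,\dots,\p_{i+1}$ form a basis of $W_i$, and their images lie in $W_i$. So $T$ preserves $W_1,\dots,W_\ell$, and it therefore sends each of the first $\ell$ coordinate vectors to itself or its negative. All points of $\p$ lie in $W_\ell$, which proves the claim.

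If $(G,\p)$ is rigid, each small zero $\x$ of $\f$ has $\p+\x$ in the finite set $\Sigma\p$. So $0$ is an isolated zero.

If $(G,\p)$ is flexible, take a sequence of configurations tending to $\p$ that have the edge lengths of $\p$ and are not congruent to it. By a translation and the Gram--Schmidt process, replace each with a congruent pinned configuration. The new sequence has its first point at the origin, and its pairwise distances converge to those of $\p$. It is therefore bounded, and a subsequence converges to a pinned configuration congruent to $\p$. This limit is $S\p$ for some $S\in\Sigma$. Applying $S^{-1}$ to the subsequence and subtracting $\p$ gives non-zero zeros of $\f$ that tend to $0$.
\end{proof}

\end{document}
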